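\documentclass[letterpaper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\eq}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\eqs}[2]{Eqs.~\eqref{eq:#1} and \eqref{eq:#2}}
\renewcommand{\sec}[1]{Sec.~\ref{sec:#1}}
\newcommand{\app}[1]{App.~\ref{app:#1}}
\newcommand{\nn}{\nonumber}
\newcommand{\bn}{{\bar n}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\sgn}{{\rm sgn}}
\allowdisplaybreaks[1]

\begin{document}

\title{\boldmath Glauber Operators for Any Number of Collinear Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The leading power Glauber Lagrangian of soft-collinear effective theory (SCET) couples collinear directions in pairs. We show that it is incomplete when three or more directions are present, and we construct the missing operators in closed form. There is a gauge invariant operator for every set of three or more directions. All of them are leading power, and the series cannot be truncated. We prove that the resulting Lagrangian reproduces every near forward QCD tree amplitude at leading power and non-exceptional momenta, for any number of directions and any number of collinear and soft quarks and gluons. For two directions the same calculation gives the known mid-rapidity operator with arbitrarily many soft gluons, and removes the assumption about Wilson lines made in its original derivation. As an application we compute the ${\cal O}(\alpha_s^2)$ three-body eikonal phase for arbitrary impact parameters. It is infrared finite and cannot be obtained by iterating two-body Glauber exchange.
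}

\maketitle

\section{Introduction}
\label{sec:intro}

Energetic partons that pass each other at a fixed transverse distance interact with a strength that does not fall with their energy. The offshell gluons responsible for this are called Glauber gluons. They control the Regge limit of QCD, and they are the main obstacle to factorization at hadron colliders. Rothstein and Stewart~\cite{Rothstein:2016bsq} incorporated them into soft-collinear effective theory (SCET)~\cite{Bauer:2000yr,Bauer:2001yt} with a Lagrangian containing two types of operators. One couples a collinear direction to soft fields. The other couples two collinear directions through a soft mid-rapidity operator, whose one-gluon Feynman rule is the Lipatov vertex.

Many applications involve more than two directions. In Ref.~\cite{Rothstein:2016bsq} the completeness of the operator basis was analyzed for the sectors $\{n,s,\bn\}$, and further directions were included by summing over pairs. This pairwise Lagrangian is the one in use today. It has been applied to collinear factorization violation in multi-leg amplitudes~\cite{Schwartz:2017nmr,Barcaro:2026} and to the Regge limit at higher orders~\cite{Moult:2022lfy,Gao:2024qsg}, and it is the starting point of the recent construction of subleading power Lagrangians~\cite{Chang:2026}.

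In this paper we show that the sum over pairs misses leading power interactions, and we determine them. The first failure occurs at tree level, in the near forward scattering of three quarks that move in three different directions. QCD has a graph in which three Glauber gluons meet at a vertex, and the pairwise Lagrangian has no counterpart for it. Our main result is the Lagrangian in \eqs{LG}{Lmulti}, together with a proof that it matches QCD at tree level for all multiplicities. The proof also settles a point that was open for two directions. The mid-rapidity operator was originally obtained by assuming that it has at most one soft Wilson line in each direction, and then matching with up to two soft gluons. Here it follows from QCD with no ansatz. Finally, we use the three-direction operator to compute the three-body analog of the eikonal phase, with the result in Eqs.~\eqref{eq:phi123}, \eqref{eq:Fcyc} and \eqref{eq:Fmix}.

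Several of our tools come from earlier work. The description of an energetic parton by a nonlinear eikonal source underlies Lipatov's effective action for two directions~\cite{Lipatov:1995pn}. Its form as the logarithm of a Wilson line is discussed in Refs.~\cite{JalilianMarian:2000ad,Caron-Huot:2013fea}. The field redefinition in \sec{shift} is an $N$-direction version of a covariant shift proposed by Lipatov~\cite{Lipatov:1995pn} and used by Hentschinski~\cite{Hentschinski:2018rrf} to obtain shockwave propagators. Tree amplitudes for offshell gluons tied to Wilson lines in arbitrary directions were defined and computed by Kotko~\cite{Kotko:2014aba} and van Hameren~\cite{vanHameren:2014iua}, following Ref.~\cite{vanHameren:2012if}. The momentum space amplitude in \eq{M123} is one of these, and we do not claim it as new. The kinematics is that of the triple Regge limit studied by White~\cite{White:1999} and Balitsky~\cite{Balitsky:2018}. These papers do not construct the corresponding SCET operators or address the completeness of the Glauber Lagrangian. We are also not aware of an earlier evaluation of the three-body phase. The known three-line correlations in soft anomalous dimensions, such as those of Ref.~\cite{Ferroglia:2009ep}, concern Wilson lines that meet at a point.

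\section{Guide for the Reader}

In \sec{review} we fix the kinematics and recall the pairwise Lagrangian. In \sec{three} we give the simplest amplitude that it fails to reproduce. The new operators and the precise matching statement are in \sec{operators}. In \sec{power} we show that they are leading power and that each of them is needed. Readers who only want the Lagrangian can stop there.

The matching is proven in \sec{match}. The three-body phase is computed in \sec{phase}, which can be read independently of \sec{match}, and its connection to hard scattering is discussed in \sec{hard}. We conclude in \sec{conclusion}, where we also state what has not been shown. The integrals are evaluated in \app{integrals}.

\section{Review of SCET and Notation}
\label{sec:review}

\subsection{Modes and Kinematics}
\label{sec:kinematics}

We consider $N$ distinct light-like directions $n_i$, with $n_{ij}\equiv n_i\cdot n_j\sim 1$ for $i\ne j$, and auxiliary light-like vectors $\bn_i$ with $n_i\cdot\bn_i=2$. In units of the large energy an $n_i$-collinear momentum scales as $(n_i\cdot p,\bn_i\cdot p,p_\perp)\sim(\lambda^2,1,\lambda)$, and a soft momentum as $k^\mu\sim\lambda$.

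The external particles are divided into collinear sectors $X_1,\ldots,X_N$ and any number of soft particles. All momenta are incoming, and $K_P$ is the total momentum of a set $P$. Scattering is near forward if each sector conserves its large momentum, so that
\begin{align} \label{eq:qi}
 q_i^\mu\equiv K_{X_i}^\mu\sim\lambda\,,\qquad n_i\cdot q_i\sim\lambda^2\,.
\end{align}
At leading power we set $n_i\cdot q_i=0$. Then $q_i^2=q_{i\perp}^2$ for any choice of $\bn_i$, and $q_i$ is a Glauber momentum.

By a \emph{unit} we mean either a complete sector $X_i$ or a single soft particle. We call the external momenta \emph{non-exceptional} if
\begin{enumerate}
\item no nonempty proper subset of an $X_i$ has vanishing total large momentum,
\item $n_i\cdot K_P\sim\lambda$ whenever $P$ consists of some, but not all, of the units other than $X_i$,
\item no propagator in a tree graph has a virtuality parametrically smaller than the one assigned to it by power counting.
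\end{enumerate}
These conditions exclude the poles of the amplitude and the zero-bins~\cite{Manohar:2006nz} of Wilson lines and collinear fields. They are the usual setting for tree level matching.

We use $iD^\mu=i\partial^\mu+gA^\mu$, and for adjoint fields we write
\begin{align}
 (X,Y)=X^AY^A\,,\qquad (X\times Y)^A=f^{ABC}X^BY^C\,.
\end{align}
Thus $D_\mu X=\partial_\mu X+gA_\mu\times X$ and $[D_\mu,D_\nu]X=g\,G_{\mu\nu}\times X$. A tilde denotes an adjoint matrix, $\widetilde X\,Y=i\,X\times Y$. In Glauber operators $\cP^\mu=i\partial^\mu$ gives the ${\cal O}(\lambda)$ part of a momentum, and we leave the phases that enforce label momentum conservation implicit.

\subsection{The Pairwise Glauber Lagrangian}
\label{sec:pairwise}

The collinear fields enter through the octet bilinear~\cite{Rothstein:2016bsq}
\begin{align} \label{eq:On}
 \cO_n^A=\bar\chi_n T^A\frac{\slashed{\bn}}{2}\chi_n-\frac12\big(\cB_{n\perp\mu}\times\bn\cdot\partial\,\cB_{n\perp}^\mu\big)^A\,.
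\end{align}
Here $\chi_n$ and $\cB_{n\perp}$ are the gauge invariant quark and gluon building blocks, and the derivative gives the large momentum. In the gauge $\bn\cdot A_n=0$ the building blocks reduce to $\xi_n$ and $A_{n\perp}$. We define a source and its Glauber potential, without and with a soft Wilson line, by
\begin{align} \label{eq:blocks}
 \rho_i=g\,\cO_{n_i}\,,\qquad v_i=\frac{1}{\cP_\perp^2}\,\rho_i\,,\qquad J_i=\cS_{n_i}\rho_i\,,\qquad V_i=\cS_{n_i}v_i\,.
\end{align}
The adjoint line is related to the fundamental one by $S_n^\dagger T^AS_n=\cS_n^{AB}T^B$. From \eq{qi} and $n\cdot D_s\,S_n=0$ we have
\begin{align} \label{eq:nD}
 n_i\cdot\partial\,\rho_i=n_i\cdot\partial\,v_i=0\,,\qquad n_i\cdot D_s\,J_i=n_i\cdot D_s\,V_i=0\,.
\end{align}
The soft building blocks are $\psi_s^n=S_n^\dagger\psi_s$ and $g\cB_{S\perp}^{n\mu}=[S_n^\dagger\, iD_{s\perp}^\mu S_n]$.

In this notation the operators of Ref.~\cite{Rothstein:2016bsq} are
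\begin{align}
 \cL_i&=g\,v_i^A\Big[\bar\psi_s^{n_i}\slashed{n}_iT^A\psi_s^{n_i}-\big(\cB_{S\perp\mu}^{n_i}\times n_i\cdot\partial\,\cB_{S\perp}^{n_i\mu}\big)^A\Big]\,,
 \label{eq:Li}\\
 \cL_{ij}&=n_{ij}\Big(v_i,\big\{\cP_\perp^\mu M\cP_{\perp\mu}-\cP_{\perp\mu}\beta_i^\mu M-M\beta_j^\mu\cP_{\perp\mu}-\beta_i^\mu M\beta_{j\mu}\big\}v_j\Big)-\big(V_i,\,ig\widetilde G_{ij}V_j\big)\,,
 \label{eq:Lij}
\end{align}
where
\begin{align}
 M=\cS_{n_i}^T\cS_{n_j}\,,\qquad \beta_i^\mu=g\widetilde\cB_{S\perp}^{n_i\mu}\,,\qquad G_{ij}=n_{i\mu}n_{j\nu}G_s^{\mu\nu}\,.
\end{align}
In \eq{Lij}, $\perp$ means orthogonal to $n_i$ and $n_j$. For $n_{ij}=2$ this is the familiar operator $\cO_n(1/\cP_\perp^2)\cO_s(1/\cP_\perp^2)\cO_\bn$. The pairwise Lagrangian is $\sum_i\cL_i+\sum_{i<j}\cL_{ij}$. Note that $\cL_i$ has no vertex with a single soft gluon.

\section{SCET with Multi-Direction Glauber Operators}
\label{sec:EFT}

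\subsection{Three-to-Three Forward Scattering}
\label{sec:three}

Consider three quarks of different flavors with large momenta $\omega_in_i/2$ and color generators $\bT_i$, which lose momenta $q_i$ with $q_1+q_2+q_3=0$. There are seven connected tree graphs in QCD. One has a three-gluon vertex, and in the other six one quark exchanges a gluon with each of the remaining two. Using $\bar u\gamma^\mu u=\omega_in_i^\mu$ and eikonal quark propagators, their sum at leading power is $i{\cal M}_{123}$, with
\begin{align} \label{eq:M123}
 {\cal M}_{123}=ig^4\,\omega_1\omega_2\omega_3\,f^{ABC}\bT_1^A\bT_2^B\bT_3^C\,\frac{{\cal N}}{q_1^2\,q_2^2\,q_3^2}\,,\qquad
 {\cal N}=\sum_{\rm cyc}\bigg[r_3\cdot q_3+\frac{n_{13}n_{23}\,q_3^2}{n_3\cdot q_1}\bigg]\,.
\end{align}
The sum is over cyclic permutations of $(1,2,3)$, and
\begin{align} \label{eq:r3}
 r_3^\mu=n_{23}\,n_1^\mu-n_{13}\,n_2^\mu\,.
\end{align}
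The terms $r_i\cdot q_i$ come from the three-gluon vertex. As a check, momentum conservation gives
\begin{align} \label{eq:Gamma}
 {\cal N}&=n_3\cdot\Gamma+\frac{n_{13}n_{23}\,q_3^2}{n_3\cdot q_1}\,,\\
 \Gamma^\mu&=n_{12}(q_2-q_1)^\mu+\Big(2\,n_2\cdot q_1+\frac{n_{12}\,q_1^2}{n_1\cdot q_2}\Big)n_1^\mu-\Big(2\,n_1\cdot q_2+\frac{n_{12}\,q_2^2}{n_2\cdot q_1}\Big)n_2^\mu\,.\nn
\end{align}
Here $\Gamma^\mu$ is the Lipatov vertex, and obeys $(q_1+q_2)\cdot\Gamma=0$.

For explicit formulas we rescale the three vectors so that $n_{12}=n_{23}=n_{13}=2$, and define
\begin{align} \label{eq:ei}
 e_1=\frac{n_2-n_3}{2}\,,\qquad e_2=\frac{n_3-n_1}{2}\,,\qquad e_3=\frac{n_1-n_2}{2}\,.
\end{align}
Then $r_i=4e_i$, $e_i^2=-1$ and $e_i\cdot n_i=0$. Let $e_0$ be a unit spacelike vector orthogonal to all three $n_i$. The general momentum transfers are $q_1=a_1e_1+t_1e_0+\frac12(a_2-a_3)n_1$ and its cyclic images, with $t_1+t_2+t_3=0$. This gives
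\begin{align}
 {\cal N}=-4\sum_{\rm cyc}\bigg[a_3+\frac{a_3^2+t_3^2}{a_1+a_2-a_3}\bigg]\,,
\end{align}
which is nonzero. For example ${\cal N}=-24a$ when all $a_i=a$ and $t_i=0$.

At order $g^4$ the only connected graphs from the pairwise Lagrangian are time-ordered products such as $\cL_{13}\cL_{23}$, joined by an $n_3$-collinear propagator. They require $n_3\cdot q_1\sim\lambda^2$, so at non-exceptional momenta the pairwise Lagrangian gives zero. Extrapolating these graphs to $n_3\cdot q_1\sim\lambda$ does not repair the mismatch, since none of them contains all three poles $1/(q_1^2q_2^2q_3^2)$. Nor can a soft gluon from the Lipatov vertex be absorbed by the third quark, since $\cL_3$ has no one-gluon vertex. A new operator is required.

\subsection{Operators for $N$ Directions}
\label{sec:operators}

Define the total dressed potential
\begin{align} \label{eq:cV}
 \cV^\mu=\sum_{i=1}^N n_i^\mu\,V_i\,.
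\end{align}
Our result for the leading power Glauber Lagrangian is
\begin{align} \label{eq:LG}
 \cL_G^{(0)}=\sum_i\cL_i+\sum_{i<j}\cL_{ij}+\cL_{\rm multi}\,,
\end{align}
with
\begin{equation} \label{eq:Lmulti}
\boxed{\begin{aligned}
 \cL_{\rm multi}=\bigg\{&-g\big(D_s^\mu\cV^\nu,\,\cV_\mu\times\cV_\nu\big)-\frac{g^2}{4}\big(\cV^\mu\times\cV^\nu,\,\cV_\mu\times\cV_\nu\big)\\
 &+\sum_{i=1}^N\sum_{m=2}^{N-1}\frac1m\Big(n_i\cdot\cV,\,\Big[\frac{-g}{n_i\cdot D_s}\,(n_i\cdot\cV)\times\Big]^{m-1}J_i\Big)\bigg\}_{\rm distinct}
\end{aligned}}
\end{equation}
The subscript means that after inserting \eq{cV} we keep the terms in which all bilinears have different directions. Each $1/(n_i\cdot D_s)$ acts on everything to its right. The first line describes Glauber gluons from three or four directions meeting at a Yang-Mills vertex. In the second line sector $i$ absorbs Glauber gluons from $m$ other directions, and is offshell between the absorptions.

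Thus $\cL_{\rm multi}$ has one term for every set of three or more directions. The first two are
\begin{align}
 \cL_{123}&=g\sum_{\rm cyc}\bigg[n_{13}n_{23}\Big(J_3,\,\Big[\frac{1}{n_3\cdot D_s}V_1\Big]\times V_2\Big)-\big(r_3\cdot D_sV_3,\,V_1\times V_2\big)\bigg]\,,
 \label{eq:L123}\\
 \cL_{1234}&=-g^2\Big[(n_{13}n_{24}-n_{14}n_{23})\big(V_1\times V_2,\,V_3\times V_4\big)+{\rm cyc}(2,3,4)\Big]\nn\\
 &\quad+\frac{g^2}{3}\sum_{{\rm perms}\,(ijkl)}n_{ij}n_{ik}n_{il}\Big(V_j,\,\frac{1}{n_i\cdot D_s}\Big[V_k\times\frac{1}{n_i\cdot D_s}(V_l\times J_i)\Big]\Big)\,.
\end{align}
In \eq{L123} we combined the two orderings of $V_1$ and $V_2$ by integrating by parts with \eq{nD}. Setting $A_s=0$ and $\partial\to-iq$ in $\cL_{123}$ gives \eq{M123}. Its expansion in $A_s$ gives the vertices with any number of soft gluons.

These operators are collinear gauge invariant because the $\cO_{n_i}$ are. They are soft gauge invariant because $V_i$ and $J_i$ transform as local adjoint fields. They are also invariant under separate rescalings of each $n_i$, since $n_i^\mu\cO_{n_i}$ is. In \sec{match} we prove the following \emph{matching theorem}:
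\begin{quote}
For any $N\ge1$, any collinear states $X_1,\ldots,X_N$, and any number of soft quarks and gluons, the connected near forward tree amplitude of massless QCD at non-exceptional momenta is equal, at leading power, to the tree amplitude of SCET with the Glauber Lagrangian in \eq{LG}.
\end{quote}
Leading power means one power of the large energy for each collinear sector. We show in \sec{full} that no tree amplitude grows faster.

\subsection{Power Counting and Operator Completeness}
\label{sec:power}

Since $J_i\sim\lambda^2$, $V_i\sim\lambda^0$ and $D_s\sim\lambda$, the operator with $r$ directions scales as $\lambda^{4-r}$. This continues the sequence $\cL_i\sim\lambda^3$, $\cL_{ij}\sim\lambda^2$. The power counting formula of Ref.~\cite{Rothstein:2016bsq} has no class of vertices with $r\ge3$, so it does not constrain these terms.

To see that they are leading power, consider the contribution of a connected $r$-parton amplitude to the $S$-matrix for partons that pass through the points $x_i$,
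\begin{align} \label{eq:FT}
 \phi_{1\cdots r}=\int\prod_{i=1}^r\bigg[\frac{d^4q_i}{(2\pi)^4}\,2\pi\delta(\omega_i\,n_i\cdot q_i)\,e^{iq_i\cdot x_i}\bigg](2\pi)^4\delta^4\Big(\sum_iq_i\Big)\,{\cal M}_{1\cdots r}\,.
\end{align}
The amplitude is $\prod_i\omega_i$ times a function of the $q_i$ that is homogeneous of degree $4-3r$. The measure scales as $\lambda^{3r-4}/\prod_i\omega_i$. Hence $\phi_{1\cdots r}\sim\alpha_s^{r-1}\lambda^0$ for every $r$, and $r=2$ is the usual Glauber phase.

Next we show that an operator with $N$ bilinears is needed for every $N\ge3$, and cannot be traded for time-ordered products by a change of basis. We allow any basis whose eikonal singularities are those produced by integrating out offshell lines. In other words, denominators $n_i\cdot K$ occur only in a vertex that contains $\cO_{n_i}$, and their net number is at most $m-1$ if that vertex has $m$ other legs.

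Take one parton per direction and no soft particles. Write $n_1\cdot q_j=\tau\kappa_j$ for $j\ge2$, and let $\tau\to0$. At $\tau=0$ each such $q_j$ is an arbitrary vector orthogonal to $n_1$ and $n_j$. Any three distinct null directions are linearly independent, so at a generic limit point only the eikonal denominators of parton 1 vanish. The most singular part of the amplitude scales as $\tau^{-(N-2)}$, and comes from the $i=1$, $m=N-1$ term of \eq{Lmulti}. By \eq{dI} below it is proportional to
\begin{align}
 \sum_{{\rm perms}\,(2,\ldots,N-1)}\frac{\big(\bT_N,\,\bT_{N-1}\times(\cdots\times(\bT_2\times\bT_1))\big)}{\kappa_2\,(\kappa_2+\kappa_3)\cdots(\kappa_2+\cdots+\kappa_{N-1})}\,.
\end{align}
This is nonzero, since a single term dominates for $|\kappa_2|\ll|\kappa_3|\ll\cdots$. In a tree graph built from operators with fewer than $N$ bilinears, the vertex containing $\cO_{n_1}$ has at least one soft leg. That leg carries at least two of the $q_j$, because a single $q_j$ is not a soft momentum. The vertex therefore has $m\le N-2$, and the graph is at most of order $\tau^{-(N-3)}$. It cannot reproduce the amplitude.

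\section{Tree Level Matching to All Multiplicities}
\label{sec:match}

The proof has two main steps. In Secs.~\ref{sec:stationary}--\ref{sec:full} we reduce the QCD amplitude to the tree amplitude of Yang-Mills theory with eikonal sources. That theory still has propagators with Glauber momenta. In Secs.~\ref{sec:shift} and \ref{sec:onetwo} we remove them with a field redefinition, and obtain \eq{LG}.

\subsection{Tree Amplitudes as Stationary Values}
\label{sec:stationary}

We use the standard description of tree graphs by multilinear classical solutions~\cite{Arefeva:1974jv,Berends:1987me,Rosly:1996vr}. Each external particle or source $l$ carries a factor $\epsilon_le^{-ik_l\cdot x}$ with $\epsilon_l^2=0$, where $\epsilon_l$ anticommutes for quarks. A field is a finite sum
\begin{align}
 A^\mu=\sum_PA_P^\mu\,e^{-iK_P\cdot x}\prod_{l\in P}\epsilon_l
\end{align}
over nonempty proper subsets $P$ of the labels. The symbol $\int$ extracts the coefficient of the product of all the $\epsilon_l$, so total derivatives integrate to zero. Components that belong to a single external particle are fixed to its wave function. The components with complementary labels then drop out of the action by the free field equations. After gauge fixing, the stationarity conditions for the remaining components are the Berends-Giele recursion relations. They have a unique solution, and the value of the action on this solution is the connected tree amplitude.

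For a gauge invariant action we will need two properties. First, the Feynman gauge solution is also a stationary point of the action without gauge fixing. Indeed, the covariant divergence of the field equation gives $D^\mu\partial_\mu(\partial\cdot A)=0$, and so $K_P\cdot A_P=0$ by induction on the size of $P$.

Second, the gauge may be chosen separately for each pair of complementary subsets. A gauge transformation takes stationary points to stationary points with the same value. It changes $A_P^\mu$ by an arbitrary multiple of $K_P^\mu$, plus terms involving smaller subsets. We can therefore impose recursively, for each $P$, either $K_P\cdot A_P=0$ or a light-cone condition $\bn\cdot A_P=0$, provided that $K_P^2\ne0$ or $\bn\cdot K_P\ne0$ respectively. The result is the unique solution in the mixed gauge, and the amplitude is unchanged.

\subsection{The Sum of Eikonal Graphs}
\label{sec:eikonal}

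Consider an eikonal line in the direction $n$ that absorbs gluons carrying a set of labels $Q$. Assume that $n\cdot K_Q=0$, and that $n\cdot K_P\ne0$ for all nonempty proper $P\subset Q$. Let $U=e^{i\chi}$, where $\chi$ is a Lie algebra valued series with no constant term, and set
\begin{align} \label{eq:B}
 gB^\mu=\big[U^{-1}\,iD^\mu\,U\big]=gA^\mu-\partial^\mu\chi+\ldots\,.
\end{align}
We solve $(n\cdot B)_P=0$ recursively for $\chi_P$ on all proper subsets, and set $\chi_Q=0$. Then $n\cdot B$ has only one nonzero component,
\begin{align} \label{eq:R}
 R\equiv(n\cdot B)_Q\,.
\end{align}
On proper subsets $U_P=-g\,(n\cdot A\,U)_P/(n\cdot K_P)$, so $U$ is the Wilson line $S_n$. The sum of amputated eikonal graphs over all orderings is
\begin{align} \label{eq:eiksum}
 (g\,n\cdot A\,U)_Q=(in\cdot D\,U)_Q=(U\,g\,n\cdot B)_Q=g\,R^A\,\bT^A\,.
\end{align}
It is linear in the generator, with a coefficient that is the same in every representation.

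Under a variation of $A$,
\begin{align}
 g\,\delta(n\cdot B)=U^{-1}g\,n\cdot\delta A\,U+in\cdot\partial\,Z+[g\,n\cdot B,Z]\,,\qquad Z=U^{-1}\delta U\,.
\end{align}
The second term has no $Q$ component because $n\cdot K_Q=0$. The third vanishes because $n\cdot B$ already carries every label in $Q$. For a source $\rho$ with momentum $-K_Q$ we define $I[A]=(\rho,R)$, and conclude that
\begin{align} \label{eq:dI}
 \delta I=\int\big(\cS_n[A]\,\rho,\;n\cdot\delta A\big)\,.
\end{align}
Only proper subsets of $Q$ enter $\cS_n$ here, so no denominator vanishes. Since $n\cdot D(\cS_n\rho)=0$, \eq{dI} also shows that $I$ is gauge invariant.

\subsection{Full Theory Graphs}
\label{sec:full}

In this subsection we rescale all momenta by $1/\lambda$. Soft and transverse momenta are then of order one, and large collinear components are of order $\omega=1/\lambda$.

Call a subtree a \emph{collinear branch} if it is attached to the rest of the graph by one line, and its external particles form a proper subset $P$ of some $X_i$. We use the gauge $\bn_i\cdot A_P=0$ for all such $P$, including external polarizations, and Feynman gauge for all other lines. This is allowed by \sec{stationary}. Summing over the interior of each maximal collinear branch replaces it by a current $A_P$ or $\psi_P$. Covariance under boosts along $n_i$ gives
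\begin{align} \label{eq:currents}
 A_{P\perp}\sim1\,,\quad n_i\cdot A_P\sim\omega^{-1}\,,\quad\bn_i\cdot A_P=0\,,\qquad\psi_P\sim\omega^{1/2}\,,\quad\slashed{n}_i\psi_P\sim\omega^{-1/2}\,.
\end{align}
We treat these currents as external legs of a reduced graph.

Call a line \emph{energetic} if cutting it separates the members of some $X_i$. At non-exceptional momenta an internal energetic line of the reduced graph has virtuality of order $\omega$ or $\omega^2$. All components of the other propagators are at most of order one. The energetic lines form connected clusters. Each $X_i$ lies in a single cluster, so there are at most $N$ clusters.

Assign a factor $\omega^{1/2}$ to each end of an energetic quark line. A cubic vertex then gives at most $\omega$, a cubic vertex with a non-energetic quark at most $\omega^{1/2}$, and a quartic vertex $\omega^0$. A cluster with $k$ vertices has $k-1$ internal lines, each giving at most $\omega^{-1}$. So every cluster is at most of order $\omega$, and the graph is at most of order $\omega^N$. To reach this order each sector must have its own cluster, with only cubic vertices and no non-energetic quarks. We may then replace each energetic momentum $p$ in the numerator by its large component, which is parallel to $n=n_i$.

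Choose one current of the cluster as the root and evaluate the cluster towards it. By \eq{currents} the other currents start out as vectors with $n\cdot\varepsilon=0$ or spinors with $\slashed{n}u=0$. Up to color factors, couplings and denominators, the possible vertices act as follows, with $A$ a non-energetic gluon:
\begin{align} \label{eq:rules}
 (u,A)&\to2p\cdot A\;u\,, & (\varepsilon,A)&\to2p\cdot A\;\varepsilon^\mu-\varepsilon\cdot A\;p^\mu\,,\nn\\
 (u,\varepsilon)&\to\slashed{p}\,\slashed{\varepsilon}\,u=0\,, & (\varepsilon,\varepsilon')&\to{\rm const}\times\varepsilon\cdot\varepsilon'\,n^\mu\,,\qquad\quad (\bar u,u')\to{\rm const}\times n^\mu\,.
\end{align}
These rules preserve $n\cdot\varepsilon=0$ and $\slashed{n}u=0$. A vector parallel to $n^\mu$ either stays parallel to $n^\mu$ or gives zero, and it vanishes when contracted with the root. Therefore every cluster with a vertex of three energetic lines is suppressed, and the $p^\mu$ term in the second rule can be dropped.

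What remains is a single chain that joins two currents, with labels $P$ and $X_i\setminus P$, and absorbs one or more gluons. Its denominators are $\bn_i\cdot p\;n_i\cdot K$, where $K$ is the momentum absorbed so far, so it obeys the eikonal Feynman rules. By \eq{eiksum}, the sum over all attachments is the one-gluon vertex with $n_i\cdot A$ replaced by $R$. The one-gluon vertex, summed over $P$, is $g\,n_i\cdot A^A$ times the bilinear in \eq{On} evaluated on the light-cone gauge currents. The collinear Lagrangian is a copy of QCD and $\cO_{n_i}$ is gauge invariant, so this bilinear is the SCET tree matrix element $\langle\cO_{n_i}\rangle$ for the state $X_i$.

We now treat each sector as a single label with source $\rho_i=g\langle\cO_{n_i}\rangle$. We have shown that the leading power QCD amplitude is the tree amplitude of
\begin{align} \label{eq:Seik}
 S_{\rm eik}[A,\psi]=S_{\rm QCD}[A,\psi]+\sum_{i=1}^NI_i[A]\,,
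\end{align}
where $I_i$ is the functional of \sec{eikonal} for $n_i$ and $\rho_i$. The assumption made there is condition 2 of \sec{kinematics}.

\subsection{Removing the Glauber Propagators}
\label{sec:shift}

The action in \eq{Seik} has one-gluon vertices $(\rho_i,n_i\cdot A)$, which give propagators with the Glauber momenta $q_i$. We remove them by writing
\begin{align} \label{eq:shift}
 A^\mu=A_s^\mu+\cV^\mu[A_s]\,,\qquad\psi=\psi_s\,.
\end{align}
The component $\cV_P$ depends only on components of $A_s$ with labels strictly contained in $P$, and it vanishes if $P$ contains no source. For proper $P$ none of its eikonal denominators vanish. Hence \eq{shift} is a triangular, invertible change of variables that leaves the soft external wave functions unchanged. It maps stationary points to stationary points with the same value. The new action is gauge invariant, because $\cV$ transforms covariantly. By \sec{stationary} its stationary point can be brought to Feynman gauge, so $S_{\rm eik}[A_s+\cV,\psi_s]$ and $S_{\rm eik}[A,\psi]$ have the same tree amplitudes.

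To expand the Yang-Mills term we use $G_{\mu\nu}=G_{s\mu\nu}+D_{s\mu}\cV_\nu-D_{s\nu}\cV_\mu+g\cV_\mu\times\cV_\nu$. From \eq{nD} we have $D_s\cdot\cV=0$, and so
\begin{align}
 \int\big(D_{s\mu}\cV_\nu,\,D_s^\nu\cV^\mu\big)=-g\int\big(G_s^{\mu\nu},\,\cV_\mu\times\cV_\nu\big)\,.
\end{align}
This gives
\begin{align} \label{eq:YMexp}
 S_{\rm QCD}[A_s+\cV,\psi_s]&=S_{\rm QCD}[A_s,\psi_s]+\int\Big[\big(\cV^\nu,D_s^\mu G_{s\mu\nu}\big)+g\bar\psi_s\slashed{\cV}\psi_s\Big]\nn\\
 &\quad-\int\Big[\frac12\big(D_{s\mu}\cV_\nu,\,D_s^\mu\cV^\nu\big)+g\big(G_s^{\mu\nu},\,\cV_\mu\times\cV_\nu\big)\Big]\nn\\
 &\quad-\int\Big[g\big(D_s^\mu\cV^\nu,\,\cV_\mu\times\cV_\nu\big)+\frac{g^2}{4}\big(\cV^\mu\times\cV^\nu,\,\cV_\mu\times\cV_\nu\big)\Big]\,.
\end{align}
For the source terms we integrate \eq{dI} along $A_s+t\cV$ from $t=0$ to $1$. The field $Y=\cS_{n_i}[A_s+t\cV]\rho_i$ obeys $n_i\cdot D_s\,Y=-gt\,(n_i\cdot\cV)\times Y$ and equals $J_i$ at $t=0$. Solving by iteration gives
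\begin{align} \label{eq:Iexp}
 I_i[A_s+\cV]=I_i[A_s]+\sum_{m\ge1}\frac1m\int\Big(n_i\cdot\cV,\,\Big[\frac{-g}{n_i\cdot D_s}\,(n_i\cdot\cV)\times\Big]^{m-1}J_i\Big)\,.
\end{align}
Each inverse derivative acts on terms containing $X_i$ and some, but not all, of the other units, so it is well defined. Repeated directions drop out because $\epsilon_i^2=0$. The last line of \eq{YMexp} and the $m\ge2$ terms of \eq{Iexp} are exactly $\cL_{\rm multi}$.

\subsection{Terms with One and Two Directions}
\label{sec:onetwo}

It remains to identify the other terms. Those with only the direction $i$ are
\begin{align} \label{eq:lin}
 \int\Big[\big(V_i,\,n_i^\nu D_s^\mu G_{s\mu\nu}\big)+g\bar\psi_s\slashed{n}_iV_i\psi_s\Big]+I_i[A_s]\,.
\end{align}
The quark term is that of \eq{Li}. In the gluon term we move the Wilson line off $V_i$, which replaces $A_s$ by the gauge transformed field $B$ of \eq{B}. Here $Q$ is the set of all units other than $X_i$. Using $n^\nu G_{\mu\nu}[B]=D_\mu[B]\,(n\cdot B)-n\cdot\partial B_\mu$, together with \eq{R} and $n_i\cdot K_Q=0$, we find
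\begin{align}
 \big(n_i^\nu D^\mu G_{\mu\nu}[B]\big)_Q=-q_i^2\,R-g\,\big(B^\mu\times n_i\cdot\partial B_\mu\big)_Q\,.
\end{align}
Since $q_i^2v_i=\rho_i$, the first term cancels $I_i[A_s]$. In particular the one-gluon vertex is gone. The second term involves $B$ only on proper subsets of $Q$, where $n_i\cdot B=0$ and $B_\perp=\cB_{S\perp}^{n_i}$. Thus \eq{lin} equals $\int\cL_i$.

The terms with the two directions $i$ and $j$ come from the second line of \eq{YMexp} and from $m=1$ in \eq{Iexp}. They are
\begin{align} \label{eq:quad}
 \int\Big\{n_{ij}\Big[(V_i,D_s^2V_j)+(J_i,V_j)+(V_i,J_j)\Big]-2g\,(G_{ij},V_i\times V_j)\Big\}\,.
\end{align}
We decompose $D_s^2=D_{s\perp}^2+\{n_i\cdot D_s,n_j\cdot D_s\}/n_{ij}$. By \eq{nD} the longitudinal part contributes
\begin{align}
 \big(V_i,\,[n_j\cdot D_s,n_i\cdot D_s]V_j\big)=g\,(G_{ij},V_i\times V_j)\,.
\end{align}
The field strength terms therefore add up to $-g(G_{ij},V_i\times V_j)=-(V_i,ig\widetilde G_{ij}V_j)$, which is the last term of \eq{Lij}. The rest of \eq{quad} is $n_{ij}(v_i,{\cal K}\,v_j)$, with
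\begin{align}
 {\cal K}=\cP_\perp^2M+M\cP_\perp^2-(\cP_\perp+\beta_i)^\mu\,M\,(\cP_\perp+\beta_j)_\mu\,.
\end{align}
The identity $(\cP_\perp+\beta_i)M=\cS_{n_i}^T\,iD_{s\perp}\,\cS_{n_j}=M(\cP_\perp+\beta_j)$ gives, with Lorentz indices suppressed,
\begin{align}
 \cP_\perp^2M&=\cP_\perp M\cP_\perp+\cP_\perp M\beta_j-\cP_\perp\beta_iM\,,\nn\\
 M\cP_\perp^2&=\cP_\perp M\cP_\perp+\beta_iM\cP_\perp-M\beta_j\cP_\perp\,.
\end{align}
Hence
\begin{align}
 {\cal K}=\cP_\perp M\cP_\perp-\cP_\perp\beta_iM-M\beta_j\cP_\perp-\beta_iM\beta_j\,,
\end{align}
and \eq{quad} equals $\int\cL_{ij}$. This agrees with all ten coefficients found by diagrammatic matching in Ref.~\cite{Rothstein:2016bsq}, namely $C_1=-C_3=-C_7=1$ and $C_9=-1/2$, with the others zero. It also shows that no operator with additional soft Wilson lines appears at higher multiplicity.

Altogether we have shown that
\begin{align} \label{eq:master}
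 S_{\rm eik}[A_s+\cV,\psi_s]=S_{\rm QCD}[A_s,\psi_s]+\int\cL_G^{(0)}\,,
\end{align}
with each $\cO_{n_i}$ replaced by its tree matrix element. The tree graphs of the right-hand side are precisely the SCET tree graphs. To see this, note that the $n_i$-collinear fields couple to other fields only through $\cO_{n_i}$, which carries no large momentum. By condition 1 of \sec{kinematics}, all of $X_i$ then lies in one connected collinear subgraph. If this subgraph had two or more insertions of $\cO_{n_i}$, each would carry a momentum $K_P$ with $n_i\cdot K_P\sim\lambda^2$, in conflict with condition 2. So there is exactly one insertion per sector. This completes the proof of the matching theorem.

\section{The Three-Body Glauber Phase}
\label{sec:phase}

\subsection{Three Crossing Shockwaves}

We now evaluate \eq{FT} for $r=3$. This amounts to integrating $\cL_{123}$ over spacetime with $A_s=0$, after replacing each bilinear by the color density of a parton on a straight line, $\cO_{n_i}\to\bT_i\int ds\,\delta^4(x-x_i-sn_i)$.

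The inverse derivative in \eq{L123} must be taken as a principal value, with kernel $\frac12\sgn(s-s')$. To see why, write the time ordering of two absorptions on parton 3 as $\theta(s-s')=\frac12+\frac12\sgn(s-s')$. The constant has support at $n_3\cdot q_1=0$, which is the zero-bin of the new operator. It gives $\frac12\{i\phi_{13},i\phi_{23}\}$, the iteration of two pairwise exchanges. The remainder is the principal value. Thus the ${\cal O}(\alpha_s^2)$ terms of the eikonal $S$-matrix that connect three partons are those of
\begin{align}
 \exp\Big[i\sum_{i<j}\phi_{ij}+i\sum_{i<j<k}\phi_{ijk}\Big]\,.
\end{align}

We use the basis of \eq{ei}. The field of parton $i$ is confined to a null plane, its shock front. The three fronts intersect in a line parallel to $e_0$, and we put the origin on this line. The most general trajectories are then
\begin{align}
 x_i(s)=c_i\,e_i+y_i\,e_0+s\,n_i\,.
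\end{align}
Define the coordinates $u_i=n_i\cdot x$ and $y=-e_0\cdot x$, and let $h_i=-e_i\cdot x$, so that for example $h_3=(u_2-u_1)/2$. Since $\det(n_{ij})=16$ we have $d^4x=\frac14\,du_1du_2du_3\,dy$. The potentials are
\begin{align} \label{eq:shock}
 v_i=\frac{g\,\bT_i}{4\pi}\,\delta(u_i)\,\ln\Big(\mu^2\big[(h_i-c_i)^2+(y-y_i)^2\big]\Big)\,,
\end{align}
where $\mu$ is an infrared cutoff.

Along the trajectory of parton 3 we have $u_1=2s-c_3$ and $u_2=2s+c_3$. It crosses front 2 at $s=-c_3/2$, where $h_2=-c_3$, and front 1 at $s=c_3/2$, where $h_1=-c_3$. The two-body phases are therefore the standard ones,
\begin{align} \label{eq:phiij}
 \phi_{ij}=\alpha_s\,\bT_i\cdot\bT_j\,\ell_{ij}\,,\qquad\ell_{ij}=\ln(\mu^2b_{ij}^2)\,,\qquad b_{ij}^2=(c_i+c_j)^2+(y_i-y_j)^2\,.
\end{align}
The sign of $c_i$ gives the order in which parton $i$ meets the other two fronts.

The first term of \eq{L123} is localized at these crossing points. In the second term the three $\delta(u_i)$ leave an integral over $y$ at $h_i=0$, and $r_3\cdot\partial$ acts on \eq{shock} as $4\,\partial/\partial h_3$. After removing a common factor $\alpha_s^2f^{ABC}\bT_1^A\bT_2^B\bT_3^C$ the two terms give
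\begin{align}
 -\frac12\,\sgn(c_3)\,\ell_{13}\ell_{23}\qquad{\rm and}\qquad\frac12\int\frac{dy}{\pi}\,\frac{c_3}{c_3^2+(y-y_3)^2}\,L_1(y)L_2(y)\,,
\end{align}
where $L_i(y)=\ln\big(\mu^2[c_i^2+(y-y_i)^2]\big)$. Hence
\begin{align} \label{eq:phi123}
 \phi_{123}=\frac{\alpha_s^2}{2}\,f^{ABC}\,\bT_1^A\bT_2^B\bT_3^C\;F\,,
\end{align}
with
\begin{align} \label{eq:Fint}
 F=\sum_{\rm cyc}\sgn(c_3)\Big[\langle L_1L_2\rangle_3-\ell_{13}\ell_{23}\Big]\,,\qquad\langle X\rangle_i=\int\frac{dy}{\pi}\,\frac{|c_i|\,X(y)}{c_i^2+(y-y_i)^2}\,.
\end{align}

\subsection{Result for the Phase}

The function $F$ is cyclically symmetric, and odd under $c_i\to-c_i$ for all $i$. It is therefore enough to consider two sign patterns. Define
\begin{align} \label{eq:z}
 z_{ij}=|c_i|+|c_j|+i(y_i-y_j)\,,\qquad\theta_{ij}=\arg z_{ij}=-\theta_{ji}\,.
\end{align}
The integrals are done in \app{integrals}. For $c_1,c_2,c_3>0$ we find $F=F_0$, where
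\begin{equation} \label{eq:Fcyc}
 \boxed{F_0=\pi^2+4\big(\theta_{12}\theta_{23}+\theta_{23}\theta_{31}+\theta_{31}\theta_{12}\big)}
\end{equation}
For $c_1,c_2>0>c_3$, with $\zeta_j=1-2|c_3|/z_{3j}$, we find
\begin{equation} \label{eq:Fmix}
\boxed{\begin{aligned}
 F&=F_0-4\,{\rm Re}\Big[\Li(\zeta_1\bar\zeta_2)-\Li(\zeta_1)-\Li(\zeta_2)+\frac{\pi^2}{6}\Big]\\
 &\quad+\ln\frac{b_{13}^2}{b_{12}^2}\,\ln\frac{b_{23}^2}{b_{12}^2}-\ln\frac{|z_{13}|^2}{b_{12}^2}\,\ln\frac{|z_{23}|^2}{b_{12}^2}
\end{aligned}}
\end{equation}

Two features of this result test the relative coefficient in \eq{L123}. First, the terms in \eq{Fint} separately contain $\ln^2\mu$, but $F$ is independent of $\mu$. Unlike the two-body phase, the three-body phase is infrared finite. Second, the two terms separately jump when parton 3 reverses the order in which it crosses the other fronts. The jumps cancel, because $\langle L_1L_2\rangle_3\to\ell_{13}\ell_{23}$ as $c_3\to0$. So $F$ is continuous as long as no $b_{ij}$ vanishes.

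The case in \eq{Fcyc} shows clearly why pairwise exchange is not enough. There parton 3 takes part in the collision $(23)$ before $(13)$, parton 1 in $(13)$ before $(12)$, and parton 2 in $(12)$ before $(23)$. No ordering of the three factors $e^{i\phi_{ij}}$ is consistent with all three partons. Any product of these factors gives only products of the logarithms $\ell_{ij}$, whereas the true three-body phase contains no logarithm. For $y_1=y_2=y_3$ it is simply $\frac12\pi^2\alpha_s^2f^{ABC}\bT_1^A\bT_2^B\bT_3^C$.

\subsection{Soft Wilson Line Directions in Hard Scattering}
\label{sec:hard}

The same operator has a role when only two of the directions are incoming. In the approach of Ref.~\cite{Rothstein:2016bsq}, zero-bin subtractions remove the dependence of soft graphs on the direction of the Wilson lines in a hard operator. Glauber graphs then restore the physical contribution.

Consider two spectators along $n_1$ and $n_2$, and a hard operator with a soft Wilson line along a jet direction $n_3$. A soft gluon from $\cL_{12}$ can be absorbed by this line. The soft integrand is proportional to
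\begin{align}
 \frac{n_3\cdot\Gamma}{q_1^2\,q_2^2\,q_3^2}\;\frac{1}{n_3\cdot q_3\pm i0}\,,\qquad q_3=-q_1-q_2\,.
\end{align}
Its dependence on the direction of the line is $\mp i\pi\delta(n_3\cdot q_3)$ times the first factor, which is nonzero. The pairwise Lagrangian has no graph that restores this term once it is subtracted.

The missing graph is the insertion of $\cL_{123}$ between the two spectators and the outgoing parton. By \eq{Gamma} its vertex differs from $n_3\cdot\Gamma/(q_1^2q_2^2q_3^2)$ only by $n_{13}n_{23}/(q_1^2q_2^2\,n_3\cdot q_1)$. At fixed transverse momenta the spectator matrix elements do not depend on the ${\cal O}(\lambda)$ variable $n_3\cdot q_1$, so this difference gives a scaleless principal value integral. Calculations that keep the physical Wilson line directions and deform unpinched contours, as in Ref.~\cite{Barcaro:2026}, already include this contribution in the soft graph. In forward scattering there is no hard Wilson line to absorb it.

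\section{Conclusion}
\label{sec:conclusion}

We have shown that the leading power Glauber Lagrangian contains an operator for every set of collinear directions, and have given all of these operators in closed form. Together with the known operators they arise from a single shift of the gluon field, \eq{master}. The resulting Lagrangian reproduces all near forward QCD tree amplitudes at non-exceptional momenta. Its first new term gives an infrared finite three-body phase, which we computed for arbitrary impact parameters.

Our proof is at tree level, which is where the Glauber Lagrangian is determined in Ref.~\cite{Rothstein:2016bsq}. The argument given there for the absence of hard loop corrections does not refer to the number of directions. We therefore expect the coefficients in \eq{Lmulti} to be exact, but we have not verified this with a loop calculation. We have also not constructed a rapidity regulator for arbitrary loop graphs containing the new operators. Finally, non-exceptional tree amplitudes do not probe operators with two bilinears from the same sector, and as in Ref.~\cite{Rothstein:2016bsq} we have not included any. A natural next step is the one-loop matching and rapidity renormalization of $\cL_{123}$.

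\appendix

\section{Integrals for the Three-Body Phase}
\label{app:integrals}

Let $w_j=y_j+i|c_j|$. The average $\langle\cdots\rangle_j$ is the Poisson integral for the upper half plane. If $X$ is holomorphic there and grows at most like a power of a logarithm, then $\langle X\rangle_j=X(w_j)$. We apply this to
\begin{align}
 \Lambda_j(y)=\ln\Big(\mu\big[\,|c_j|-i(y-y_j)\big]\Big)\,.
\end{align}
For real $y$ we have $\Lambda_j=\frac12L_j+i\Theta_j$, where $\Theta_j=-\arctan[(y-y_j)/|c_j|]$. Also $\Lambda_j(w_k)=\ln(\mu z_{jk})$. Define
\begin{align}
 \hat\ell_{jk}=\ln(\mu^2|z_{jk}|^2)\,,\qquad\Delta_3=\langle L_1L_2\rangle_3-\hat\ell_{13}\hat\ell_{23}\,,
\end{align}
and similarly $\Delta_1$ and $\Delta_2$. The real part of $\langle\Lambda_1\Lambda_2\rangle_3=\Lambda_1(w_3)\Lambda_2(w_3)$ gives
\begin{align} \label{eq:Delta}
 \Delta_3=4\langle\Theta_1\Theta_2\rangle_3+4\,\theta_{23}\theta_{31}\,.
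\end{align}
The weight in $\langle\cdots\rangle_j$ is $-d\Theta_j/\pi$. The cyclic sum of the first term is therefore the integral of a total derivative,
\begin{align}
 \sum_{\rm cyc}\langle\Theta_1\Theta_2\rangle_3=-\frac1\pi\Big[\Theta_1\Theta_2\Theta_3\Big]_{y=-\infty}^{y=+\infty}=\frac{\pi^2}{4}\,.
\end{align}
Hence $\Delta_1+\Delta_2+\Delta_3=F_0$. When all $c_i>0$ we have $\hat\ell_{ij}=\ell_{ij}$, and \eq{Fcyc} follows.

To compute a single $\Delta_3$ we map the real line to the unit circle by $\zeta=(y-w_3)/(y-\bar w_3)$. The average $\langle\cdots\rangle_3$ becomes the uniform average over the circle, and $w_j$ maps to $\zeta_j=1-2|c_3|/z_{3j}$, with $|\zeta_j|<1$. From $y-w_j=(w_j-\bar w_3)(\zeta-\zeta_j)/(1-\zeta)$ we obtain the square integrable Fourier series
\begin{align}
 L_j=\hat\ell_{j3}+2\,{\rm Re}\sum_{m\ge1}\frac{1-\zeta_j^m}{m}\,\bar\zeta^{\,m}\,.
\end{align}
Parseval's identity then gives
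\begin{align} \label{eq:DeltaLi}
 \Delta_3=2\,{\rm Re}\sum_{m\ge1}\frac{(1-\zeta_1^m)(1-\bar\zeta_2^{\,m})}{m^2}=2\,{\rm Re}\Big[\Li(\zeta_1\bar\zeta_2)-\Li(\zeta_1)-\Li(\zeta_2)+\frac{\pi^2}{6}\Big]\,.
\end{align}
For $c_1,c_2>0>c_3$ we still have $\hat\ell_{12}=\ell_{12}$, and \eq{Fint} becomes
\begin{align}
 F=\Delta_1+\Delta_2-\Delta_3+(\ell_{13}-\ell_{12})(\ell_{23}-\ell_{12})-(\hat\ell_{13}-\ell_{12})(\hat\ell_{23}-\ell_{12})\,.
\end{align}
Writing $\Delta_1+\Delta_2-\Delta_3=F_0-2\Delta_3$ gives \eq{Fmix}.

The two evaluations check each other. Take all $c_i=1$, $y_1=y_2=0$ and $y_3=2$. Using $\Li(\frac12)=\frac{\pi^2}{12}-\frac12\ln^22$ and ${\rm Re}\,\Li(\frac{1\pm i}{2})=\frac{5\pi^2}{96}-\frac18\ln^22$, \eq{DeltaLi} and its cyclic images give
\begin{align}
 \Delta_3=\frac{7\pi^2}{24}-\frac12\ln^22\,,\qquad\Delta_1=\Delta_2=\frac{11\pi^2}{48}+\frac14\ln^22\,.
\end{align}
The sum is $3\pi^2/4$. This agrees with \eq{Fcyc} for $\theta_{12}=0$ and $\theta_{31}=-\theta_{23}=\pi/4$.

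\end{document}
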